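\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RG}{\mathrm{G}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the closure ordering conjecture]{A short proof of the closure ordering conjecture on local Arthur packets of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
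Hazeltine, Liu, Lo and Zhang proved that, for $\Sp_{2n}$ and split $\SO_{2n+1}$ over a $p$-adic field, the $L$-parameter of every member of a local Arthur packet $\Pi_\psi$ lies above $\phi_\psi$ in the closure ordering. In this paper, we give a short proof of their theorem. Each of the rank inequalities that describe the ordering is obtained by counting two supercuspidal representations in a single Jacquet module, and this Jacquet module is controlled by the endoscopic character identities. The refinement involving the parameter $\psi^{max}(\pi)$ follows from one further count.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb{Q}_p$ with Weil group $W_F$, the group $\RG_n$ is $\Sp_{2n}$ or split $\SO_{2n+1}$, and $G_n=\RG_n(F)$. Arthur \cite{Art13} assigns an $L$-parameter $\phi_\pi$ to each irreducible representation $\pi$ of $G_n$. He also attaches a finite multi-set $\Pi_\psi$ of irreducible representations, the local Arthur packet, to each local Arthur parameter
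\begin{equation}\label{eq psi}
\psi=\bigoplus_i\rho_i|\cdot|^{x_i}\otimes S_{a_i}\otimes S_{b_i}\colon\ W_F\times\SL_2(\BC)\times\SL_2(\BC)\longrightarrow\widehat{\RG}_n(\BC).
\end{equation}
Here $\rho_i$ is an irreducible unitary representation of $W_F$, $x_i$ is real with $|x_i|<\frac12$, and $S_k$ is the irreducible algebraic representation of $\SL_2(\BC)$ of dimension $k$. We write $\Psi^+(G_n)$ for the set of these parameters, and $\Psi(G_n)$ for the subset where all $x_i$ vanish.

The packet $\Pi_\psi$ contains the $L$-packet of
\[
\phi_\psi(w,g):=\psi\bigl(w,g,\diag(|w|^{1/2},|w|^{-1/2})\bigr),
\]
but is usually larger. The following conjecture restricts the other $L$-parameters that can occur. It is modelled on a property of ABV-packets \cite[Proposition 7.10]{CFMMX22}, and is stated in terms of the closure ordering $\geq_C$ on the Vogan variety (see \S\ref{sec closure}).

\begin{conj}[{\cite[Conjecture 3.1]{Xu24}}, for $G_n$]\label{conj main}
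If $\psi\in\Psi^+(G_n)$ and $\pi\in\Pi_\psi$, then $\phi_\pi\geq_C\phi_\psi$.
\end{conj}

For an irreducible representation $\pi$, put $\Psi(\pi):=\{\psi\in\Psi^+(G_n)\mid\pi\in\Pi_\psi\}$. When this set is not empty, Hazeltine, Liu and Lo \cite{HLL22} single out an element $\psi^{max}(\pi)$ of it (see \S\ref{sec operators}). Together with Zhang, they proved the conjecture in the following sharper form.

\begin{thm}[{\cite[Theorem 1.3]{HLLZ25}}]\label{thm main}
Let $\pi$ be an irreducible representation of $G_n$ with $\Psi(\pi)\neq\emptyset$. Then
\begin{enumerate}
\item $\phi_{\psi^{max}(\pi)}\geq_C\phi_\psi$ for every $\psi\in\Psi(\pi)$;
\item $\phi_\pi\geq_C\phi_{\psi^{max}(\pi)}$.
\end{enumerate}
In particular, Conjecture \ref{conj main} holds.
\end{thm}

In \cite{HLLZ25}, Part (1) is a case-by-case computation with three kinds of operators. Part (2) is an induction on $n$. It rests on Atobe's form \cite{Ato22} of M{\oe}glin's construction of the packets, on explicit formulas for derivatives, and on a non-vanishing criterion. The conjecture is reached only by combining the two parts, so it depends on the intersection theory of \cite{HLL22}. That theory and the theorem were extended to even orthogonal groups in \cite{HLL26}. A second route appears in \cite[Theorem 1.1]{CMS26}, where the conjecture is deduced from Vogan's conjecture that Arthur packets are ABV-packets. The latter is proved in \cite{CHL+26}, assuming the twisted Kazhdan--Lusztig hypothesis for $\GL_N$.

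In this paper, we prove Conjecture \ref{conj main} directly for every $\psi$, with no induction on $n$ and no reduction to good parity or to $\psi^{max}(\pi)$. Part (2) is then a special case. The idea is as follows. An $L$-parameter is a multi-set of segments, and $\geq_C$ compares the numbers of segments that contain a given segment $[x,y]_\rho$. By duality, we may take $x+y\leq0$. Cut the Langlands data of $\pi$ at the exponent $(x+y)/2$. The part before the cut occurs in a Jacquet module of $\pi$. In this part, the multiplicity of $\rho|\cdot|^y$ minus that of $\rho|\cdot|^x$ is exactly the number of segments of $\phi_\pi$ that contain $\rho|\cdot|^y$ but not $\rho|\cdot|^x$. On the other hand, the Jacquet modules of $\pi$ are made of initial parts of the segments of $\phi_\psi$. So the same difference is at most the corresponding number for $\phi_\psi$, which is the required inequality.

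The statement on Jacquet modules (Proposition \ref{prop Jacquet}) is essentially due to M{\oe}glin \cite[\S2.2]{Moe09}, whose paper is the closest to ours in method. She shows there that the members of $\Pi_\psi$ are at least as tempered as those of the $L$-packet of $\phi_\psi$. We include a proof by Fourier inversion on the component group, a device used for discrete series in \cite{Xu17} and \cite[\S3.4]{MR18}. The new step is the count in Lemma \ref{lem count}, which extracts the whole closure ordering from this statement. Evaluating a linear functional on Jacquet modules is in the spirit of the polytopes of \cite{TW16}. For Part (1), we write the three operators as a single exchange, so that one inequality covers them all.

Apart from the Langlands classification and the geometric lemma, we quote four results: Arthur's character identities, the compatibility of transfer with Jacquet modules, the equality of infinitesimal parameters within a packet, and the description of orbit closures for quivers of type $A$. The third is needed even to state the conjecture. From \cite{HLL22} we take only the characterization of $\psi^{max}(\pi)$, and the proof of Conjecture \ref{conj main} does not use it.

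The paper is arranged as follows. In \S\ref{sec notation}, we fix notation and state the results we need on packets. In \S\ref{sec orderings}, we describe the operator ordering and the closure ordering. Theorem \ref{thm main} Part (1) is proved in \S\ref{sec part one}. Conjecture \ref{conj main} and Part (2) are proved in \S\ref{sec part two}, which is independent of \S\ref{sec operators} and \S\ref{sec part one}.

\section{Notation and preliminaries}\label{sec notation}

We identify the irreducible $d$-dimensional representations of $W_F$ with the irreducible supercuspidal representations of $\GL_d(F)$. Each of them is $\rho|\cdot|^x$ for a unique unitary $\rho$ and a unique real $x$, and the letter $\rho$ always denotes a unitary one. Parameters are viewed as representations through the standard representation of the $L$-group. For $G_n$, this loses no information. Parabolic induction, written $\times$ and $\rtimes$, and Jacquet modules are normalized.

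\subsection{Langlands classification}

For real $u,v$ with $u-v\in\Z_{\geq0}$, the \emph{segment} $[u,v]_\rho$ is the sequence
\[
(\rho|\cdot|^u,\ \rho|\cdot|^{u-1},\ \dots,\ \rho|\cdot|^v).
\]
It labels the representation $\rho|\cdot|^{(u+v)/2}\otimes S_{u-v+1}$ of $W_F\times\SL_2(\BC)$. It also labels the unique irreducible subrepresentation $\Delta_\rho[u,v]$ of $\rho|\cdot|^u\times\cdots\times\rho|\cdot|^v$. We let $\Delta_\rho[v-1,v]$ be the trivial representation of $\GL_0(F)$.

Decomposing an $N$-dimensional $L$-parameter $\phi$ into irreducibles gives a multi-set $\Seg(\phi)$ of segments. The irreducible representation $\tau_\phi$ of $\GL_N(F)$ with parameter $\phi$ is a subquotient of the product of the $\Delta_\rho[u,v]$ over $\Seg(\phi)$. The \emph{infinitesimal parameter}
\[
\lambda_\phi(w):=\phi\bigl(w,\diag(|w|^{1/2},|w|^{-1/2})\bigr)
\]
is the direct sum of all the entries of all the segments of $\phi$.

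Every irreducible representation $\pi$ of $G_n$ has an embedding
\begin{equation}\label{eq Langlands}
\pi\hookrightarrow\Delta_{\rho_1}[u_1,v_1]\times\cdots\times\Delta_{\rho_f}[u_f,v_f]\rtimes\pi_0,
\qquad u_1+v_1\leq\cdots\leq u_f+v_f<0,
\end{equation}
with $\pi_0$ irreducible and tempered. The segments of $\phi_\pi$ are the $[u_i,v_i]_{\rho_i}$, their duals $[-v_i,-u_i]_{\rho_i^\vee}$, and the segments of $\phi_{\pi_0}$, which have the form $[u,-u]_\rho$. Thus \eqref{eq Langlands} lists exactly the segments $[u,v]_\rho$ of $\phi_\pi$ with $u+v<0$.

\subsection{Derivatives}

Let $\chi$ be an irreducible supercuspidal representation of $\GL_d(F)$, and let $\Pi$ be a virtual representation of $G_n$ (resp.\ $\GL_N(F)$). Take the semisimplified Jacquet module of $\Pi$ along the standard parabolic subgroup with Levi subgroup $\GL_d(F)\times G_{n-d}$ (resp.\ $\GL_d(F)\times\GL_{N-d}(F)$). Write the terms with first factor $\chi$ as $\chi\otimes D_\chi(\Pi)$. If there is no such parabolic subgroup, put $D_\chi(\Pi)=0$.

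A \emph{word} is a finite sequence $\bw=(\chi_1,\dots,\chi_k)$ of irreducible supercuspidal representations, and $D_\bw:=D_{\chi_k}\circ\cdots\circ D_{\chi_1}$. Jacquet functors are exact. Hence, if $D_\bw(\pi)\neq0$, then $D_\bw(\Pi)\neq0$ for every representation $\Pi$ of finite length having $\pi$ as a subquotient. The geometric lemma gives the following rules (\cite{Zel80}, \cite{Tad95}), in which $\mathbf{1}_P$ is $1$ if $P$ holds and $0$ otherwise:
\begin{align}
D_\chi(\Delta_\rho[u,v]\times\tau)={}&\mathbf{1}_{\chi\cong\rho|\cdot|^u}\,\Delta_\rho[u-1,v]\times\tau+\Delta_\rho[u,v]\times D_\chi(\tau),\label{eq Leibniz GL}\\
D_\chi(\Delta_\rho[u,v]\rtimes\sigma)={}&\mathbf{1}_{\chi\cong\rho|\cdot|^u}\,\Delta_\rho[u-1,v]\rtimes\sigma+\Delta_\rho[u,v]\rtimes D_\chi(\sigma)\label{eq Leibniz G}\\
&+\mathbf{1}_{\chi\cong\rho^\vee|\cdot|^{-v}}\,\Delta_\rho[u,v+1]\rtimes\sigma.\nonumber
\end{align}

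\subsection{Local Arthur packets and endoscopic transfer}\label{sec packets}

Let $H$ be a quasi-split symplectic or special orthogonal group, and let $N$ be the dimension of the standard representation of its $L$-group. Write $R(H)^{st}$ for the space of stable linear combinations of irreducible characters of $H(F)$. If $H$ is even orthogonal, characters are restricted to the test functions fixed by the outer automorphism. We define $D_\chi$ for $H$ as above, except that for split $\SO_{2d}$ we add the contributions of the two orbits of maximal isotropic subspaces. Twisted endoscopic transfer is a linear map $\widetilde T$ from $R(H)^{st}$ to the span of the twisted characters of $\GL_N(F)$. It is injective by \cite[Corollary 2.1.2]{Art13}.

We also need the endoscopic groups $H_1\times H_2$ of $\RG_n$, together with characters $\eta_1,\eta_2$, given by
\[
(H_1,H_2,\eta_1,\eta_2)=
\begin{cases}
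(\SO_{2n_1+1},\ \SO_{2n_2+1},\ 1,\ 1)&\text{if }\RG_n=\SO_{2n+1},\\
(\Sp_{2n_1},\ \SO^\eta_{2n_2},\ \eta,\ 1)&\text{if }\RG_n=\Sp_{2n}.
\end{cases}
\]
Here $n_1+n_2=n$, and $\eta$ is the character of order at most two attached to the quasi-split form $\SO^\eta_{2n_2}$. Endoscopic transfer is a linear map $T$ from $R(H_1)^{st}\otimes R(H_2)^{st}$ to the span of the irreducible characters of $G_n$.

\begin{thm}[{\cite[Theorem 2.2.1]{Art13}}]\label{thm Arthur}\
\begin{enumerate}
\item For each local Arthur parameter $\psi'$ of $H$ that is bounded on $W_F$, there is $\Theta_{\psi'}\in R(H)^{st}$ such that $\widetilde T(\Theta_{\psi'})$ is the twisted character of $\tau_{\phi_{\psi'}}$.
\item Let $\psi\in\Psi(G_n)$. Each member $\pi$ of $\Pi_\psi$ carries a character $\langle\cdot,\pi\rangle$ of the finite abelian component group $\mathcal S_\psi$. For each $s\in\mathcal S_\psi$, there are an endoscopic group $H_1\times H_2$ and parameters $\psi_i$ of $H_i$, bounded on $W_F$, such that $\psi=\psi_1\eta_1\oplus\psi_2\eta_2$ and
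\begin{equation}\label{eq ECR}
\sum_{\pi\in\Pi_\psi}\langle s,\pi\rangle\,\pi=T(\Theta_{\psi_1}\otimes\Theta_{\psi_2}).
\end{equation}
\end{enumerate}
\end{thm}

In (2), the summands $\psi_i\eta_i$ are the eigenspaces of an element of order at most two representing $s_\psi s$, where $s_\psi=\psi(1,1,-1)$.

A general $\psi\in\Psi^+(G_n)$ can be written as $\psi_+\oplus\psi_0\oplus\psi_+^\vee$, where $\psi_+$ and $\psi_0$ collect the summands of \eqref{eq psi} with $x_i>0$ and $x_i=0$ respectively. Its packet is defined by parabolic induction \cite[(1.5.1)]{Art13}. In particular, each $\pi\in\Pi_\psi$ is a subquotient of
\begin{equation}\label{eq unbounded}
\Bigl(\prod_{[u,v]_\rho\in\Seg(\phi_{\psi_+})}\Delta_\rho[u,v]\Bigr)\rtimes\sigma
\qquad\text{for some }\sigma\in\Pi_{\psi_0}.
\end{equation}

There is a twisted analogue $D^\theta_\chi$ of $D_\chi$. It takes the Jacquet module of a twisted representation of $\GL_N(F)$ along the standard parabolic subgroup of type $(d,N-2d,d)$, keeps the terms $\chi\otimes\tau\otimes\chi^\vee$, and returns the twisted character of the middle factor. We define $D^\theta_\bw$ by composition.

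\begin{thm}[{\cite[\S6 and Appendix C]{Xu17}}, see also \cite{Hir04}]\label{thm compatibility}
The operators $D_\chi$ preserve stability. For stable $\Theta,\Theta_1,\Theta_2$, we have
\begin{align}
D^\theta_\chi\,\widetilde T(\Theta)&=\widetilde T(D_\chi\Theta),\label{eq twisted}\\
D_\chi\,T(\Theta_1\otimes\Theta_2)&=T(D_{\chi\eta_1}\Theta_1\otimes\Theta_2)+T(\Theta_1\otimes D_{\chi\eta_2}\Theta_2).\label{eq ordinary}
\end{align}
\end{thm}

The transfers on the right are those for the smaller groups. We allow the split torus $\SO_2$ as a factor. In that case transfer is parabolic induction, and the formulas come from the geometric lemma.

\begin{thm}[{\cite[Proposition 4.1]{Moe09}}]\label{thm infinitesimal}
If $\pi\in\Pi_\psi$, then $\lambda_{\phi_\pi}\cong\lambda_{\phi_\psi}$.
\end{thm}

M{\oe}glin states this in terms of the extended cuspidal support. The passage from $\Psi(G_n)$ to $\Psi^+(G_n)$ follows from \eqref{eq unbounded}, since infinitesimal parameters are compatible with parabolic induction \cite{Mou17}.

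\section{\texorpdfstring{Two orderings on $\Psi(\pi)$}{Two orderings}}\label{sec orderings}

\subsection{\texorpdfstring{Raising operators and the operator ordering $\geq_O$}{Raising operators and the operator ordering}}\label{sec operators}

For $A,B\in\frac12\Z$ with $A-B\in\Z$ and $A+1\geq|B|$, put
\[
\psi_\rho(A,B):=\rho\otimes S_{A+B+1}\otimes S_{A-B+1},
\]
where $S_0=0$. The \emph{raising operators} of \cite{HLL22} are of three kinds, and each changes at most two summands of a parameter. The first two kinds make a replacement
\begin{equation}\label{eq exchange}
\psi_\rho(A,B)\oplus\psi_\rho(A',B')\ \rightsquigarrow\ \psi_\rho(A,B')\oplus\psi_\rho(A',B),
\end{equation}
in which $A,B,A',B'$ are congruent modulo $\Z$. Explicitly:
\begin{itemize}
\item $ui^{-1}$ is \eqref{eq exchange} with $A\geq A'+1\geq B'>B\geq-A'$;
\item $dual\circ ui\circ dual$ is \eqref{eq exchange} with $A\geq A'+1\geq-B>-B'\geq-A'$;
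\item $dual^-$ replaces $\psi_\rho(A,-\frac12)$ by $\psi_\rho(A,\frac12)$, with $A\geq\frac12$.
\end{itemize}
The operators are subject to further conditions, which we shall not need. The third is also an instance of \eqref{eq exchange}: take $A'=B=-\frac12$ and $B'=\frac12$, so that both terms involving $A'$ are zero. (Empty summands are used in a similar way in \cite{Ato23}.) Hence every raising operator is a replacement \eqref{eq exchange} with
\begin{equation}\label{eq range}
-A'-1\leq B<B'\leq A'+1\leq A.
\end{equation}

Write $\psi'\geq_O\psi$ if $\psi'$ is obtained from $\psi$ by a possibly empty sequence of raising operators. The parameter $\psi^{max}(\pi)$ in Theorem \ref{thm main} is characterized as follows \cite[\S11]{HLL22}.

\begin{defn}\label{def max}
If $\Psi(\pi)\neq\emptyset$, then $\psi^{max}(\pi)$ is the unique element of $\Psi(\pi)$ such that $\psi^{max}(\pi)\geq_O\psi$ for all $\psi\in\Psi(\pi)$.
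\end{defn}

\subsection{\texorpdfstring{The closure ordering $\geq_C$ and ranks}{The closure ordering and ranks}}\label{sec closure}

Fix an infinitesimal parameter $\lambda$ of $G_n$. Its centralizer $H_\lambda$ in $\widehat\RG_n(\BC)$ acts on the Vogan variety
\[
V_\lambda:=\{X\in\mathrm{Lie}\,\widehat\RG_n(\BC)\mid\Ad(\lambda(w))X=|w|X\text{ for all }w\in W_F\}.
\]
An $L$-parameter $\phi$ with $\lambda_\phi=\lambda$ gives the point $X_\phi:=d(\phi|_{\SL_2})\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ of $V_\lambda$. By definition, $\phi\geq_C\phi'$ if $\lambda_\phi=\lambda_{\phi'}=\lambda$ (after conjugation) and $X_{\phi'}\in\overline{H_\lambda\cdot X_\phi}$.

We recall the relevant linear algebra. Let $E=\bigoplus_xE_x$ be a finite-dimensional complex vector space graded by a coset of $\Z$, and let $X,X'$ be endomorphisms of $E$ of degree one.

\begin{thm}\label{thm quiver}
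Suppose that, for all $x\geq y$, the rank of $X^{x-y}\colon E_y\to E_x$ is at least that of $(X')^{x-y}\colon E_y\to E_x$.
\begin{enumerate}
\item \textup{(\cite{AD80})} The orbit of $X$ under the graded automorphisms of $E$ has $X'$ in its closure.
\item \textup{(\cite[Theorem 7.1]{BC25})} Suppose also that $E$ has a non-degenerate symmetric or alternating form, that $E_x\perp E_y$ unless $x+y=0$, and that $X,X'$ are skew-adjoint. Then the same holds for the orbit under the graded isometries of $E$.
\end{enumerate}
\end{thm}

For an $L$-parameter $\phi$ and a segment $[x,y]_\rho$, define
\[
r_\phi[x,y]_\rho:=\#\{\Sigma\in\Seg(\phi)\mid\Sigma\text{ contains }[x,y]_\rho\},
\]
counted with multiplicity. This is additive in $\phi$, and $r_\phi[y,y]_\rho$ is the multiplicity of $\rho|\cdot|^y$ in $\lambda_\phi$. The next lemma is the usual rank criterion; compare \cite[\S10.2.1]{CFMMX22}.

\begin{lemma}\label{lem rank}
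Let $\phi,\phi'$ be $L$-parameters of $G_n$ with the same infinitesimal parameter $\lambda$. If $r_\phi[x,y]_\rho\geq r_{\phi'}[x,y]_\rho$ for all segments $[x,y]_\rho$ with $x+y\leq0$, then $\phi\geq_C\phi'$.
\end{lemma}

\begin{proof}
Since $\phi$ is self-dual, $r_\phi[x,y]_\rho=r_\phi[-y,-x]_{\rho^\vee}$, and likewise for $\phi'$. So the inequality holds for all segments. Since $\mathrm O_{2n+1}=\SO_{2n+1}\times\{\pm1\}$, we may replace $\widehat\RG_n(\BC)$ by the full isometry group without changing the orbits.

Call a set $L=\{\rho|\cdot|^x\mid x\in x_0+\Z\}$ a line. The part of $\lambda$ with constituents in $L$ is $\rho\otimes E_L$, where $E_L=\bigoplus_xE_x$ and $W_F$ acts on $E_x$ by $|\cdot|^x$. By Schur's lemma, elements of $H_\lambda$ and $V_\lambda$ act on this part through endomorphisms of $E_L$ of degree zero and one respectively. Each segment of $\phi$ in $L$ is a Jordan chain of $X_\phi$ on $E_L$. Hence $X_\phi^{x-y}\colon E_y\to E_x$ has rank $r_\phi[x,y]_\rho$.

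The invariant form pairs $L$ with the dual line $L^\vee$, so $(H_\lambda,V_\lambda)$ is a product over the sets $\{L,L^\vee\}$. If $L\neq L^\vee$, the factor consists of all graded automorphisms and all degree one endomorphisms of $E_L$, and Theorem \ref{thm quiver}(1) applies. If $L=L^\vee$, then $\rho$ is self-dual, and the form on $\rho\otimes E_L$ is the tensor product of the invariant form on $\rho$ with a form on $E_L$ as in Theorem \ref{thm quiver}(2). The factor then consists of the graded isometries and the skew-adjoint degree one endomorphisms of $E_L$, and Theorem \ref{thm quiver}(2) applies.
\end{proof}

\section{Proof of Theorem \ref{thm main} Part (1)}\label{sec part one}

By Definition \ref{def max} and the transitivity of $\geq_C$, it suffices to prove the following.

\begin{prop}\label{prop exchange}
If $\psi'\in\Psi^+(G_n)$ is obtained from $\psi\in\Psi^+(G_n)$ by a replacement \eqref{eq exchange} satisfying \eqref{eq range}, then $\phi_{\psi'}\geq_C\phi_\psi$.
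\end{prop}

\begin{proof}
Only the ranks at segments $[x,y]_\rho$ with $x,y\in A+\Z$ can change. Fix such a segment, and let $r(A,B)$ be the contribution of $\psi_\rho(A,B)$ to its rank. As in \cite[\S4.3]{HLLZ25}, the segments of a nonzero $\psi_\rho(A,B)$ are $[A-t,-B-t]_\rho$ for $0\leq t\leq A-B$. Those containing $[x,y]_\rho$ are given by
\[
\max\{0,-y-B\}\leq t\leq A-\max\{B,x\}.
\]
Therefore
\[
r(A,B)=\max\{0,A+1-c(B)\},\qquad c(B):=\max\{B,\ x,\ -y,\ x-y-B\}.
\]
This remains true when $\psi_\rho(A,B)=0$, because then $c(B)\geq|B|=A+1$. So, for $\beta\in\{B,B'\}$,
\[
r(A,\beta)-r(A',\beta)=\#\{C\in A+\Z\mid A'<C\leq A,\ C\geq c(\beta)\}.
\]
By \eqref{eq range}, every $C\in A+\Z$ with $C>A'$ satisfies $C\geq|\beta|$. For such $C$, the condition $C\geq c(\beta)$ reduces to $C\geq\max\{x,-y,x-y-\beta\}$. This condition is weaker for $B'$ than for $B$, whence
\[
r(A,B')+r(A',B)\geq r(A,B)+r(A',B').
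\]
If $x=y$, the condition reduces further to $C\geq|x|$, and equality holds. Thus $\phi_{\psi'}$ and $\phi_\psi$ have the same infinitesimal parameter, and Lemma \ref{lem rank} applies.
\end{proof}

\section{Proof of Theorem \ref{thm main} Part (2)}\label{sec part two}

In this section, we prove Conjecture \ref{conj main} for an arbitrary $\psi$. An \emph{initial part} of a segment $[u,v]_\rho$ is either empty or a segment $[u,t]_\rho$ with $t\geq v$.

\begin{defn}
A word $\bw$ is \emph{initial} for an $L$-parameter $\phi$ if, as a multi-set, $\bw$ is a sum of initial parts of the segments of $\phi$, one for each member of $\Seg(\phi)$.
\end{defn}

If $\bw_1$ is initial for $\phi_1$ and $\bw_2$ is initial for $\phi_2$, then any shuffle of $\bw_1$ and $\bw_2$ is initial for $\phi_1\oplus\phi_2$.

\begin{prop}[cf.\ {\cite[\S2.2]{Moe09}}]\label{prop Jacquet}
Let $\psi\in\Psi^+(G_n)$ and $\pi\in\Pi_\psi$. If $D_\bw(\pi)\neq0$, then $\bw$ is initial for $\phi_\psi$.
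\end{prop}

\begin{proof}
We first prove the analogue for the stable characters $\Theta_{\psi'}$ of Theorem \ref{thm Arthur}(1). Suppose that $D_\bw(\Theta_{\psi'})\neq0$, where $\bw=(\chi_1,\dots,\chi_k)$. By \eqref{eq twisted} and the injectivity of $\widetilde T$, the operator $D^\theta_\bw$ does not kill the twisted character of $\tau_{\phi_{\psi'}}$. So a Jacquet module of $\tau_{\phi_{\psi'}}$ has a constituent
\[
\chi_1\otimes\cdots\otimes\chi_k\otimes\tau\otimes\chi_k^\vee\otimes\cdots\otimes\chi_1^\vee,
\]
and in particular $D_\bw(\tau_{\phi_{\psi'}})\neq0$. Hence $D_\bw$ does not kill the product of the $\Delta_\rho[u,v]$ over $\Seg(\phi_{\psi'})$. By \eqref{eq Leibniz GL}, each letter of $\bw$ in turn removes the first remaining entry of one of these segments. Thus $\bw$ is initial for $\phi_{\psi'}$.

Next, let $\psi\in\Psi(G_n)$, and put $\varepsilon=\langle\cdot,\pi\rangle$. By the orthogonality of characters,
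\[
\frac1{|\mathcal S_\psi|}\sum_{s\in\mathcal S_\psi}\varepsilon(s)^{-1}\sum_{\pi'\in\Pi_\psi}\langle s,\pi'\rangle\,\pi'
=\sum_{\substack{\pi'\in\Pi_\psi\\ \langle\cdot,\pi'\rangle=\varepsilon}}\pi'.
\]
The right side is a genuine representation containing $\pi$, so it is not killed by $D_\bw$. Hence, for some $s$, neither is \eqref{eq ECR}. By repeated use of \eqref{eq ordinary}, $\bw$ is a shuffle of two words $\bw_1,\bw_2$ with $D_{\bw_i\eta_i}(\Theta_{\psi_i})\neq0$ for $i=1,2$. Here $\bw_i\eta_i$ is the word $\bw_i$ with each letter twisted by $\eta_i$. By the first paragraph, $\bw_i$ is initial for $\phi_{\psi_i}\eta_i$. So $\bw$ is initial for $\phi_{\psi_1}\eta_1\oplus\phi_{\psi_2}\eta_2=\phi_\psi$.

Finally, let $\psi=\psi_+\oplus\psi_0\oplus\psi_+^\vee$ be arbitrary. Then $D_\bw$ does not kill \eqref{eq unbounded}. By \eqref{eq Leibniz G}, $\bw$ is a shuffle of initial parts of the segments of $\phi_{\psi_+}$, initial parts of their duals, and a word $\bw_0$ with $D_{\bw_0}(\sigma)\neq0$. The word $\bw_0$ is initial for $\phi_{\psi_0}$ by the second paragraph, so $\bw$ is initial for $\phi_\psi$.
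\end{proof}

The following lemma turns this into the closure relation. It makes no reference to Arthur packets.

\begin{lemma}\label{lem count}
Let $\pi$ be an irreducible representation of $G_n$, and let $\phi$ be an $L$-parameter of $G_n$ with $\lambda_\phi\cong\lambda_{\phi_\pi}$. Suppose that every word $\bw$ with $D_\bw(\pi)\neq0$ is initial for $\phi$. Then $\phi_\pi\geq_C\phi$.
\end{lemma}

\begin{proof}
Fix a segment $[x,y]_\rho$ with $x+y\leq0$, and let $m$ be the multiplicity of $\rho|\cdot|^y$ in the common infinitesimal parameter. For a word $\bw$, put
\[
\delta(\bw):=(\text{multiplicity of }\rho|\cdot|^y\text{ in }\bw)-(\text{multiplicity of }\rho|\cdot|^x\text{ in }\bw).
\]
For a segment $\Sigma=[u,v]_{\rho'}$, we have $\delta(\Sigma)\in\{1,0,-1\}$, and:
\begin{enumerate}
\item[(a)] $\delta(\Sigma)=1$ exactly when $\Sigma$ contains $\rho|\cdot|^y$ and $u<x$. In this case $v\leq y$, so $u+v<x+y$.
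\item[(b)] If $\delta(\Sigma)=-1$, then $u\geq x$ and $v>y$, so $u+v>x+y$.
\end{enumerate}
The segments with $\delta=1$ are those that contain $\rho|\cdot|^y$ but not all of $[x,y]_\rho$. So $\phi_\pi$ has $m-r_{\phi_\pi}[x,y]_\rho$ of them, and $\phi$ has $m-r_\phi[x,y]_\rho$ of them.

Since $x+y\leq0$, the segments of $\phi_\pi$ with $u+v<x+y$ are the first $j$ segments in \eqref{eq Langlands}, for some $j\geq0$. Let $\bw=(\chi_1,\dots,\chi_k)$ be their concatenation, in that order. Then $\pi\hookrightarrow\chi_1\times\cdots\times\chi_k\rtimes\sigma$ for a representation $\sigma$ of finite length, so $D_\bw(\pi)\neq0$ by Frobenius reciprocity. By (a) and (b), these $j$ segments include all the segments of $\phi_\pi$ with $\delta=1$, and none with $\delta=-1$. Hence
\[
\delta(\bw)=m-r_{\phi_\pi}[x,y]_\rho.
\]

By hypothesis, $\bw$ is also a sum of initial parts of the segments of $\phi$. By (a), an initial part of a segment $\Sigma$ can have $\delta=1$ only if $\delta(\Sigma)=1$, because the two have the same first entry. Hence
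\[
\delta(\bw)\leq m-r_\phi[x,y]_\rho.
\]
It follows that $r_{\phi_\pi}[x,y]_\rho\geq r_\phi[x,y]_\rho$, and Lemma \ref{lem rank} gives $\phi_\pi\geq_C\phi$.
\end{proof}

\begin{proof}[Proof of Conjecture \ref{conj main} and Theorem \ref{thm main} Part (2)]
Let $\psi\in\Psi^+(G_n)$ and $\pi\in\Pi_\psi$. By Theorem \ref{thm infinitesimal} and Proposition \ref{prop Jacquet}, Lemma \ref{lem count} applies with $\phi=\phi_\psi$. Thus $\phi_\pi\geq_C\phi_\psi$. Part (2) is the case $\psi=\psi^{max}(\pi)$.
\end{proof}

\begin{thebibliography}{CFMMX22}

\bibitem[AD80]{AD80} S. Abeasis and A. Del Fra, \emph{Degenerations for the representations of an equioriented quiver of type $A_m$}, Boll. Un. Mat. Ital. Suppl. (1980), no. 2, 157--171.

\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

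\bibitem[Ato22]{Ato22} H. Atobe, \emph{Construction of local $A$-packets}, J. Reine Angew. Math. 790 (2022), 1--51.

\bibitem[Ato23]{Ato23} H. Atobe, \emph{The set of local $A$-packets which contain a given representation}, J. Reine Angew. Math. 804 (2023), 263--286.

\bibitem[BC25]{BC25} M. Boos and G. Cerulli Irelli, \emph{On degenerations and extensions of symplectic and orthogonal quiver representations}, Ark. Mat. 63 (2025); arXiv:2106.08666.

\bibitem[CFMMX22]{CFMMX22} C. Cunningham, A. Fiori, A. Moussaoui, J. Mracek and B. Xu, \emph{Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples}, Mem. Amer. Math. Soc. 276 (2022), no. 1353.

\bibitem[CHL+26]{CHL+26} C. Cunningham, A. Hazeltine, B. Liu, C.-H. Lo, M. Ray and B. Xu, with appendices by J. Sch\"urmann, \emph{Geometrization of Kottwitz--Shelstad transfer and Vogan's conjecture on local Arthur packets}, arXiv:2611.03342.

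\bibitem[CMS26]{CMS26} C. Cunningham, A. Mahmoud and J. Steele, \emph{Arthur packets, Harder--Narasimhan filtrations, and quantum circuit synthesis}, arXiv:2612.33511.

\bibitem[HLL22]{HLL22} A. Hazeltine, B. Liu and C.-H. Lo, \emph{On the intersection of local Arthur packets for classical groups and applications}, arXiv:2201.10539. (Section numbers as quoted in \cite{HLLZ25}.)

\bibitem[HLL26]{HLL26} A. Hazeltine, B. Liu and C.-H. Lo, \emph{The intersection of local Arthur packets for even orthogonal groups and applications}, arXiv:2609.27261.

\bibitem[HLLZ25]{HLLZ25} A. Hazeltine, B. Liu, C.-H. Lo and Q. Zhang, \emph{The closure ordering conjecture on local Arthur packets of classical groups}, J. Reine Angew. Math. 823 (2025), 1--60; arXiv:2209.03816.

\bibitem[Hir04]{Hir04} K. Hiraga, \emph{On functoriality of Zelevinski involutions}, Compos. Math. 140 (2004), 1625--1656.

\bibitem[Moe09]{Moe09} C. M{\oe}glin, \emph{Comparaison des param\`etres de Langlands et des exposants \`a l'int\'erieur d'un paquet d'Arthur}, J. Lie Theory 19 (2009), 797--840.

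\bibitem[MR18]{MR18} C. M{\oe}glin and D. Renard, \emph{Sur les paquets d'Arthur des groupes classiques et unitaires non quasi-d\'eploy\'es}, arXiv:1803.07662.

\bibitem[Mou17]{Mou17} A. Moussaoui, \emph{Centre de Bernstein dual pour les groupes classiques}, Represent. Theory 21 (2017), 172--246.

\bibitem[Tad95]{Tad95} M. Tadi\'c, \emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}, J. Algebra 177 (1995), 1--33.

\bibitem[TW16]{TW16} P. Tingley and B. Webster, \emph{Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras}, Compos. Math. 152 (2016), 1648--1696.

\bibitem[Xu17]{Xu17} B. Xu, \emph{On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Manuscripta Math. 154 (2017), 441--502.

\bibitem[Xu24]{Xu24} B. Xu, \emph{Arthur packets for quasisplit $GSp(2n)$ and $GO(2n)$ over a $p$-adic field}, arXiv:2111.07591.

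\bibitem[Zel80]{Zel80} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 165--210.

\end{thebibliography}

\end{document}
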